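\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{Theorem}{Theorem}[subsection]
\newtheorem{prop}[Theorem]{Proposition}
\newtheorem{lemma}[Theorem]{Lemma}
\newtheorem{Cor}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[Theorem]{Definition}
\newtheorem{rmk}[Theorem]{Remark}
\numberwithin{equation}{subsection}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\N}{N}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Ind}{c-Ind}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\gp}{\mathfrak{p}}
\newcommand{\gP}{\mathfrak{P}}
\newcommand{\gn}{\mathfrak{n}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Mell}{M_{\mathrm{ell}}}

\title{The local Jacquet-Langlands correspondence via a Parseval formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
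Let $B$ be the quaternion division algebra over a non-Archimedean local field $F$ of any characteristic. We give a short local proof that the irreducible representations of $B^\times$ of dimension $>1$ are in bijection with the irreducible cuspidal representations of $\GL_2(F)$, with equal central characters, equal levels, and opposite epsilon factors for all twists. The method is to integrate a matrix coefficient of $\GL_2(F)$ against a character of $B^\times$ over the elliptic matrices. Completing a square shows that the Fourier transform is skew for this pairing, so representations which pair nontrivially have opposite epsilon factors. We then check that every representation of either group has such a partner. No classification of cuspidal representations is needed. As a complement we deduce a description of the bijection by linking orders, of the kind found by Weinstein.
\end{abstract}

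\maketitle

\section{Introduction}

Let $F$ be a non-Archimedean local field, and let $B$ be the quaternion division algebra over $F$. To an irreducible smooth representation $\pi'$ of $B^\times$ of dimension $>1$, the Jacquet-Langlands correspondence attaches the cuspidal representation $\pi$ of $\GL_2(F)$ which has the same central character and satisfies
\begin{equation}\label{agreement}
\eps(\chi\pi,s,\psi)=-\eps(\chi\pi',s,\psi)
\end{equation}
for all characters $\chi$ of $F^\times$. Every cuspidal $\pi$ is obtained exactly once. Jacquet and Langlands~\cite{JL} built $\pi$ from the Weil representation attached to $B$, and used the theory of characters to show that no $\pi$ is missed. The extensions to $\GL_n$ in~\cite{Rog}, \cite{DKV} and~\cite{Bad} rest on the global trace formula.

Several other local proofs are known. G\'erardin and Li~\cite{GL} work with Fourier transforms and gamma factors. Bushnell and Henniart~\cite[\S56]{BH} classify the representations of both groups and match the inducing data. Weinstein~\cite{We} also starts from the classification. He constructs ``linking orders'' in $M_2(F)\times B$, and computes Fourier transforms on their finite quotients, in one case through the cohomology of a curve. Mieda~\cite{Mi} uses the Drinfeld tower. The proof closest to ours is in Snowden's thesis~\cite{Sn}, for $p$-adic fields. Snowden descends the Fourier transforms of the two algebras to the space of elliptic characteristic polynomials, shows that they agree there up to sign, and recognizes irreducible characters by their behavior under this transform.

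In this paper we prove the existence of the correspondence, which is the concluding theorem of~\cite{We}, for every $F$ and with Eq.~\ref{agreement} for every $\chi$; see Theorem~\ref{main}. We keep Snowden's idea of comparing the two Fourier transforms through characteristic polynomials, but we have no need to recognize characters. For a function $\Phi$ on $M_2(F)$ and a class function $\Psi$ on $B$, put
$$[\Phi,\Psi]=\int\Phi(x)\Psi(x')\,dx,$$
the integral running over those matrices $x$ which share a characteristic polynomial with some $x'\in B$. When $\Phi$ and $\hat\Phi$ are cusp forms, we have the Parseval formula
\begin{equation}\label{skew}
[\hat\Phi,\Psi]=-[\Phi,\hat\Psi].
\end{equation}
The reason is that a class function is a superposition of the Gaussians $\psi(a\N x+b\tr x)$, and the Fourier transform of a Gaussian is given by the same formula on both algebras, apart from a sign. This is carried out in Section~\ref{parsevalsection}.

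Epsilon factors are the scalars by which the Fourier transform acts on matrix coefficients. So Eq.~\ref{skew} yields Eq.~\ref{agreement} as soon as $\pi$ and $\pi'$ pair nontrivially, and no epsilon factor has to be computed. In Section~\ref{construction} we show that partners exist. For a given $\pi$, this follows from $\eps(\pi,s,\psi)\neq0$. For a given $\pi'$, we write down one cusp form whose pairing with $\pi'$ is a sum of terms of the same sign.

Besides the structure of $B$ and the basic properties of cuspidal representations, the proof quotes two results. One is the functional equation of~\cite{GJ}, which defines the epsilon factors. The other is the converse theorem for $\GL_2(F)$, which gives the uniqueness of $\pi$. Both are also used in~\cite{We}. We do not use the classification of cuspidal representations, the Weil representation, the characters of $\GL_2(F)$, or the stability of epsilon factors. Ramified, unramified and inseparable quadratic extensions are handled together. The theory of types is used only in Section~\ref{linking}, after the proof is over, to recover the description by linking orders.

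Some of the tools have a history of their own. The Fourier transform of a Gaussian is due to Weil~\cite{Weil}, and the sign for $B$ appears in~\cite[\S1]{JL}. Weil's formula was used to make Fourier transforms commute with a transfer by Jacquet~\cite{Ja}, in the setting of Kloosterman integrals; see also~\cite{BP}. In characteristic 0, Eq.~\ref{skew} is an instance of the compatibility between Fourier transform and transfer studied by Waldspurger~\cite{Wa} and Kazhdan-Polishchuk~\cite{KP}. The cusp forms of Section~\ref{construction} are familiar from the theory of strata and from the character table of $\GL_2$ over a finite field~\cite{BH}. Our argument depends on the determinant being a quadratic form, and we make no claim about $\GL_n$ for $n>2$.

\section{Preparations: Cusp forms and local constants}

\subsection{Notation}\label{notation}

We write $\OO$, $\gp$, $k$ and $v$ for the integers, maximal ideal, residue field and valuation of $F$, and put $q=\#k$ and $|a|=q^{-v(a)}$. Fix a character $\psi$ of $F$ which is trivial on $\gp$ but not on $\OO$. (Any other nontrivial $\psi$ multiplies the two sides of Eq.~\ref{agreement} by the same factor.)

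Let $M=M_2(F)$ and $G=\GL_2(F)$. The letter $A$ stands for either $M$ or $B$, and we set
$$\kappa_M=1,\qquad \kappa_B=-1.$$
Let $\tr$ and $\N$ be the reduced trace and norm of $A$, and let $\bar x=\tr x-x$, so that $\N(x+y)=\N x+\N y+\tr(x\bar y)$. We record the characteristic polynomial of $x$ as
$$P(x)=(\tr x,\N x)\in F^2.$$
The Fourier transform of $\Phi\in C_c^\infty(A)$ is $\hat\Phi(y)=\int_A\Phi(x)\psi(\tr xy)\,dx$, with $dx$ self-dual. We write $W^\perp$ for the annihilator of a subgroup $W\subset A$ under $\psi(\tr xy)$. On $A^\times$ we use the Haar measure $d^\times x=|\N x|^{-2}dx$, and we put $\check f(x)=f(x^{-1})$. For a character $\chi$ of $F^\times$, twisting by $\chi\circ\N$ is written $\chi\pi$ or $\chi f$.

We use the standard facts about $B$. The norm $B^\times\to F^\times$ is surjective. The maximal order $\OO_B$ has a maximal ideal $\gP$, the quotient $k_2=\OO_B/\gP$ is a quadratic extension of $k$, and $(\gP^j)^\perp=\gP^{1-j}$. Every quadratic field extension of $F$ embeds in $B$, and the fibers of $P$ on $B$ are the conjugacy classes.

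\subsection{Norms and levels}\label{norms}

On $B$ we put $|x|=|\N x|^{1/2}$. To get a norm on $M$, identify $F^2$ with a quadratic field extension $E$ and take the operator norm. In an orthogonal basis $e_1,e_2$ of $E$ it is $|x|=\max|x_{ij}||e_i|/|e_j|$. Write $A_{<t}$ and $A_{\leq t}$ for the balls of radius $t$ about $0$. In either algebra,
$$|xy|\leq|x||y|,\qquad|\tr x|\leq|x|,\qquad|\N x|\leq|x|^2,\qquad (A_{<t})^\perp=A_{\leq1/t}.$$

The rings $M_{\leq1}$ are the chain orders, and the balls are the powers of their radicals. Thus the usual {\em level} $\ell(\pi)$ of an irreducible representation of $A^\times$ is the least $\ell\geq0$ such that, for one of these norms, $1+A_{<q^{-\ell}}$ fixes a nonzero vector of $\pi$. If $A=B$, this subgroup is normal and so acts trivially.

Let $0<r<1$. The quotient $(1+A_{<r})/(1+A_{<r^2})$ is isomorphic to the additive group $A_{<r}/A_{<r^2}$, so its characters are
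$$\psi_\beta(1+x)=\psi(\tr\beta x),\qquad \beta\in A,\quad|\beta|\leq r^{-2}.$$
If $c\in F$ and $|c|\leq r^{-2}$, choose a character $\chi_c$ of $F^\times$ with $\chi_c(1+a)=\psi(ca)$ for $|a|<r$. From $\N(1+x)=1+\tr x+\N x$ we get
\begin{equation}\label{twist}
\chi_c\circ\N=\psi_c\quad\text{on }1+A_{<r}.
\end{equation}

\subsection{Cusp forms}\label{cuspforms}

By a {\em cuspidal} representation we mean an irreducible supercuspidal representation of $G$, or an irreducible smooth representation of $B^\times$ of dimension $>1$. A {\em coefficient} is a finite sum of matrix coefficients.

Consider the following condition on a function $f$ on $G$:
\begin{equation}\label{cusp}
\int_{\gn}f(g(1+u))\,du=0\quad\text{for all $g\in G$ and all nilpotent lines $\gn\subset M$.}
\end{equation}
It is preserved by $f\mapsto\check f$ and by multiplication by functions of the determinant. A {\em cusp form} is a function in $C_c^\infty(G)$ which satisfies it.

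We recall two basic facts; see~\cite[\S\S2--3]{BZ} and~\cite[\S10]{BH}. First, the coefficients of a cuspidal representation of $G$ are compactly supported modulo the center and satisfy Eq.~\ref{cusp}. Second, suppose that a locally constant function $f$ has these two properties and transforms under the center by a character. The span of its right translates is finitely generated and has zero Jacquet module, so it is a finite direct sum of cuspidal representations. The components of $f$ are coefficients of the summands.

\subsection{Local constants}

Let $\pi$ be a cuspidal representation of $A^\times$, with coefficient $f$. By~\cite{GJ} (see also~\cite[\S\S24, 55]{BH}), for $\Phi\in C_c^\infty(A)$ the integral $\zeta(\Phi,f,s)=\int\Phi(x)f(x)|\N x|^s\,d^\times x$ converges for large $\operatorname{Re}s$ to a Laurent polynomial in $q^s$, and
$$\zeta(\hat\Phi,\check f,\tfrac32-s)=\eps(\pi,s,\psi)\,\zeta(\Phi,f,\tfrac12+s),\qquad \eps(\pi,s,\psi)=\eps(\pi)q^{m(\pi)(1/2-s)},$$
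for a nonzero constant $\eps(\pi)$ and an integer $m(\pi)$. As in~\cite{We}, no sign is built into this definition when $A=B$.

For $j\in\mathbf{Z}$, let $f_j(x)=|\N x|^{-1}f(x)$ if $v(\N x)=j$, and let $f_j(x)=0$ otherwise. Then $f_j\in C_c^\infty(A^\times)$, and it is a cusp form if $A=M$. Write $\check f_j$ for $(\check f)_j$. Comparing powers of $q^{1/2-s}$ turns the functional equation into
\begin{equation}\label{FE}
(\check f_j)^{\wedge}=\eps(\pi)\,f_{-j-m(\pi)}.
\end{equation}
This is the only form in which we use it.

\begin{lemma}\label{conductor}
We have $m(\pi)\leq2\ell(\pi)$, with equality if $A=B$.
\end{lemma}

\begin{proof}
Put $m=m(\pi)$ and $\ell=\ell(\pi)$. By Eq.~\ref{FE}, $f_0$ is the Fourier transform of a function supported on $|\N x|=q^m$. Choose $f$ right invariant under $1+A_{<q^{-\ell}}$ with $f(1)=1$, and let $\Phi$ be the characteristic function of this group. Then $\int\hat\Phi\check f_{-m}=\eps(\pi)\int\Phi f_0\neq0$. As $\hat\Phi$ is supported on $A_{\leq q^\ell}$, we get $m\leq2\ell$.

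If $A=B$, then $|\N x|=q^m$ means $|x|=q^{m/2}$, so for every $f$ the function $f_0$ is invariant under translation by $B_{<q^{-m/2}}$. Since $f_0(0)=0$ and $f_0(1)$ can be nonzero, $m\geq0$. It follows that $\pi$ is trivial on $1+B_{<q^{-m/2}}$.
\end{proof}

\subsection{Converse theory}

\begin{defn}
Cuspidal representations $\pi$ of $G$ and $\pi'$ of $B^\times$ {\em correspond} if their central characters are equal and Eq.~\ref{agreement} holds for all characters $\chi$ of $F^\times$.
\end{defn}

\begin{lemma}\label{push}
Let $\pi$ be a cuspidal representation of $A^\times$ with central character $\omega$, and let $f$ be a coefficient with $f(1)=1$. For $h\in C_c^\infty(F\times F^\times)$, the number
$$\kappa_A\int_{A^\times}h(P(x))\check f(x)\,d^\times x$$
is determined by $h$, $\omega$ and the functions $\kappa_A\eps(\chi\pi,s,\psi)$, independently of $A$.
\end{lemma}

\begin{proof}
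Evaluating Eq.~\ref{FE} for $\chi\pi$ at a scalar $b\in F$ gives
$$\int_A\psi(b\tr x)\chi(\N x)^{-1}\check f_j(x)\,dx=\eps(\chi\pi)\,(\chi f)_{-j-m(\chi\pi)}(b),$$
and $f=\omega$ on $F^\times$. Now $\check f_j$ has compact support, and on a compact subset of $F\times F^\times$ the functions $(t,n)\mapsto\psi(bt)\chi(n)^{-1}$ span all locally constant functions.
\end{proof}

\begin{Cor}\label{unique}
A cuspidal representation of either group corresponds to at most one representation of the other.
\end{Cor}

\begin{proof}
We must see that a cuspidal representation is determined by its central character and the epsilon factors of its twists. For $B^\times$, apply Lemma~\ref{push} with $f$ equal to the character divided by the dimension. For $G$, this is the local converse theorem~\cite[Cor.~2.19 and Thm.~13.1]{JL}, \cite[\S27]{BH}.
\end{proof}

\section{A Parseval formula for $M_2(F)$ and $B$}\label{parsevalsection}

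\subsection{The elliptic pairing}

The map $P\colon B\to F^2$ is proper. So its image $X$ is closed, and locally constant class functions on $B$ are the same thing as locally constant functions on $X$. Let $\Mell=\{x\in M\mid P(x)\in X\}$. Its complement consists of the matrices with two distinct eigenvalues in $F$. For $x\in\Mell$, let $x'$ be any element of $B$ with $P(x')=P(x)$. For $\Phi\in C_c^\infty(M)$ and a locally constant class function $\Psi$ on $B$, put
$$[\Phi,\Psi]=\int_{\Mell}\Phi(x)\Psi(x')\,dx.$$
If $\Phi$ is supported in $G$, then $\Psi$ need only be defined on $B^\times$.

We say that $\Phi$ has {\em property} (S) if
$$[\Phi,h\circ P]=\int_M\Phi(x)h(P(x))\,dx$$
for all locally constant functions $h$ on $F^2$. This is clear if $\Phi$ is supported in $\Mell$. The next lemma is a case of the Selberg principle.

\begin{lemma}\label{selberg}
Cusp forms have property {\em (S)}.
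\end{lemma}

\begin{proof}
By the integration formula for the diagonal torus, the integral of $\Phi\cdot(h\circ P)$ over $M\setminus\Mell$ is a constant times
$$\int_{\GL_2(\OO)}\int_{F^2}|a-d|\,h(a+d,ad)\int_F\Phi\left(g\begin{pmatrix}a&b\\0&d\end{pmatrix}g^{-1}\right)db\;da\,dd\;dg.$$
For a cusp form the integral over $b$ vanishes.
\end{proof}

\subsection{Fourier transforms of Gaussians}

\begin{lemma}[Weil]\label{gauss}
For $\Phi\in C_c^\infty(A)$, $a\in F^\times$ and $b\in F$,
$$\int_A\hat\Phi(x)\psi(a\N x+b\tr x)\,dx=\kappa_A|a|^{-2}\int_A\Phi(y)\psi\left(-\frac{\N y+b\tr y+b^2}{a}\right)dy.$$
\end{lemma}

\begin{proof}
Let $W$ be $\gp^{-i}M_2(\OO)$ or $\gp^{-i}\OO_B$, with $i$ large. Writing $z=y+b$, the left side is $\int_A\Phi(y)\int_W\psi(a\N x+\tr xz)\,dx\,dy$. We have
$$a\N x+\tr xz=a\N(x+\bar z/a)-\N z/a,$$
and $\bar z/a\in W$ for all $y$ in the support of $\Phi$. So it suffices to show that $\int_W\psi(a\N x)\,dx=\kappa_A|a|^{-2}$ for large $i$.

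If $A=M$, then $\N x=x_{11}x_{22}-x_{12}x_{21}$, and each of the two products contributes $|a|^{-1}$ by Fourier inversion on $F$. If $A=B$, we multiply $x$ by an element of norm $a^{-1}$ to reduce to $a=1$. The mean of $\psi(\N x)$ over $v(\N x)=j$ is the mean of $\psi$ over the elements of $F$ of valuation $j$. This is $1$ for $j>0$, it is $-1/(q-1)$ for $j=0$, and it is $0$ for $j<0$. Since $\OO_B^\perp=\gP$, we have $\vol\OO_B=q$ and $\vol\gP=q^{-1}$. The integral is therefore
$$q^{-1}-\frac{q-q^{-1}}{q-1}=-1.$$
\end{proof}

\begin{prop}\label{parseval}
Suppose that $\Phi$ and $\hat\Phi$ have property {\em (S)}. Then for every class function $\Psi\in C_c^\infty(B)$,
$$[\hat\Phi,\Psi]=-[\Phi,\hat\Psi].$$
\end{prop}

\begin{proof}
Assume first that, for some $\delta>0$, we have $\Psi(x)=0$ whenever $|\tr x|<\delta$. Write $\Psi=h\circ P$, where $h\in C_c^\infty(F^2)$ and $h(t,n)=0$ for $|t|<\delta$. The region $|t|\geq\delta$, $|n|<\delta^2$ does not meet $X$. By changing $h$ there we arrange that $\int h(t,n)\,dn=0$ for all $t$. Then
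$$h(t,n)=\iint u(a,b)\psi(an+bt)\,da\,db$$
with $u\in C_c^\infty(F^2)$ and $u(0,b)=0$, so that $u$ has compact support in $F^\times\times F$. Define a locally constant function
$$h^*(t,n)=\iint u(a,b)|a|^{-2}\psi\left(-\frac{n+bt+b^2}{a}\right)da\,db.$$
Integrating Lemma~\ref{gauss} against $u$ gives
$$\int_A\hat\phi\cdot(h\circ P)=\kappa_A\int_A\phi\cdot(h^*\circ P),\qquad\phi\in C_c^\infty(A).$$
For $A=B$ this says that $\hat\Psi=-h^*\circ P$. For $A=M$ and $\phi=\Phi$ it says, by (S), that $[\hat\Phi,\Psi]=[\Phi,h^*\circ P]$. The formula follows.

In general, multiply $\Psi$ by the characteristic function of $|\tr x|\geq\delta$ and let $\delta\to0$. The hyperplane $\tr x=0$ has measure zero in both algebras. So the left sides converge by dominated convergence, and the right sides converge because the Fourier transforms tend uniformly to $\hat\Psi$.
\end{proof}

\section{Construction of the correspondence}\label{construction}

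\subsection{Representations which meet}

Let $\pi$ and $\pi'$ be cuspidal representations of $G$ and $B^\times$ with the same central character $\omega$. Let $f$ be a coefficient of $\pi$ and let $\theta$ be the character of $\pi'$. Put
$$I_j=[\check f_j,\theta_j]=\int_{g\in\Mell,\ v(\det g)=j}f(g^{-1})\theta(g')\,d^\times g.$$
The substitution $g\mapsto g^{-1}$ shows that $I_j=[f_{-j},\check\theta_{-j}]$. Multiplying $g$ by a uniformizer of $F$ shows that $I_{j+2}=I_j$. We set $\langle f,\theta\rangle=I_0+I_1$, and use the same notation for any locally constant class function $\theta$ on $B^\times$ which transforms under $F^\times$ by $\omega$.

\begin{defn}
We say that $\pi$ and $\pi'$ {\em meet} if $\langle f,\theta\rangle\neq0$ for some coefficient $f$ of $\pi$.
\end{defn}

\begin{prop}\label{meet}
Representations which meet correspond.
\end{prop}

\begin{proof}
Put $m=m(\pi)$ and $m'=m(\pi')$. By Eq.~\ref{FE}, both $\check f_j$ and its Fourier transform are cusp forms. Prop.~\ref{parseval}, applied to $\check f_j$ and $\check\theta_{-j-m'}$, reads
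$$\eps(\pi)\,[f_{-j-m},\check\theta_{-j-m'}]=-\eps(\pi')I_j.$$
The right side is nonzero for some $j$, so $m=m'$ by consideration of supports. The left side is then $\eps(\pi)I_{j+m}$. Summing over $j=0,1$ gives $\eps(\pi)=-\eps(\pi')$. Replacing $(f,\theta)$ by $(\chi f,\chi\theta)$ does not change $I_j$, so the same conclusions hold for every twist.
\end{proof}

\subsection{From $\GL_2(F)$ to $B^\times$}

\begin{prop}\label{GtoB}
Every cuspidal representation $\pi$ of $G$ meets a cuspidal representation of $B^\times$.
\end{prop}

\begin{proof}
Take a coefficient with $f(1)=1$, and put $m=m(\pi)$. By Lemma~\ref{selberg} and Eq.~\ref{FE},
$$[\check f_{-m},\psi\circ\tr]=(\check f_{-m})^\wedge(1)=\eps(\pi)\neq0.$$
Let $\Psi\in C_c^\infty(B^\times)$ equal $\psi(\tr x)$ where $v(\N x)=-m$, and $0$ elsewhere. Put $\Psi_\omega(x)=\int_{F^\times}\Psi(zx)\omega(z)^{-1}d^\times z$. Unfolding the integral over $z$ shows that $\langle f,\Psi_\omega\rangle$ is a positive multiple of $\eps(\pi)$.

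Since $B^\times/F^\times$ is compact, the class function $\Psi_\omega$ is a finite linear combination of irreducible characters with central character $\omega$. One of these has $\langle f,\theta\rangle\neq0$. It cannot be one-dimensional. For if $\theta=\chi\circ\N$, then by (S) each $I_j$ is the integral of a cusp form over all of $G$, which is zero.
\end{proof}

\subsection{From $B^\times$ to $\GL_2(F)$}\label{positive}

Now let $\pi'$ be a cuspidal representation of $B^\times$, with character $\theta$ and central character $\omega$. To find a partner it is enough to find one cusp form.

\begin{lemma}\label{oneform}
Let $\Phi$ be a cusp form supported on $|\det g|=1$, with $[\Phi,\theta]\neq0$. Then $\pi'$ meets a cuspidal quotient of the representation of $G$ spanned by the right translates of $\check\Phi$.
\end{lemma}

\begin{proof}
Put $f(g)=\int_{F^\times}\check\Phi(zg)\omega(z)^{-1}d^\times z$. This operation commutes with right translation, and $\langle f,\theta\rangle=\vol(\OO^\times)[\Phi,\theta]\neq0$. Decompose $f$ as in Section~\ref{cuspforms}. One of its components pairs nontrivially with $\theta$.
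\end{proof}

Call $\alpha\in B^\times$ {\em very regular} if $|\alpha-c|\geq|\alpha|$ for all $c\in F$. Given a very regular $\alpha$ with $|\alpha|>1$, we put
$$E=F(\alpha),\qquad r=|\alpha|^{-1/2},\qquad U_A=1+A_{<r}.$$
Here $M$ is identified with $\operatorname{End}_F(E)$ and given the operator norm. Thus $\alpha$ lies in both algebras, and defines characters $\psi_\alpha$ of both $U_M$ and $U_B$.

\begin{lemma}\label{stratum}
Suppose that $\pi'$ has level $\ell>0$, and that no twist of $\pi'$ has smaller level. Then $\pi'|_{U_B}$ contains $\psi_\alpha$ for some very regular $\alpha$ with $|\alpha|=q^\ell$.
\end{lemma}

\begin{proof}
Put $r=q^{-\ell/2}$. The restriction of $\pi'$ to $1+B_{<r}$ is a sum of characters $\psi_\beta$ with $|\beta|\leq q^\ell$. Let $\psi_\alpha$ be one of them, and suppose that $|\alpha-c|<q^\ell$ for some $c\in F$. By Eq.~\ref{twist}, $\chi_c^{-1}\pi'$ contains $\psi_{\alpha-c}$, which is trivial on $1+B_{\leq q^{-\ell}}$. This twist has smaller level, a contradiction.
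\end{proof}

\begin{prop}\label{BtoG}
Suppose that $\pi'|_{U_B}$ contains $\psi_\alpha$, with $\alpha$ very regular and $|\alpha|>1$. Then $\pi'$ meets a cuspidal representation $\pi$ of $G$ such that $\pi|_{U_M}$ contains $\psi_\alpha$.
\end{prop}

\begin{proof}
Let $\Phi$ be $\psi_\alpha^{-1}$ on $U_M$ and zero elsewhere. Then
$$\hat\Phi(y)=\vol(M_{<r})\,\psi(\tr y)\,\mathbf{1}_Y(y),\qquad Y=\alpha+M_{\leq1/r}.$$
No element of $Y$ has an eigenvalue in $F$. Indeed, $ye=ce$ with $y\in Y$, $e\in E^\times$ and $c\in F$ would give $|\alpha-c|\leq|\alpha-y|\leq1/r<|\alpha|$. In particular $Y\subset\Mell$, so $\hat\Phi$ has property (S).

The same observation shows that $\Phi$ is a cusp form. If a coset $g(1+\gn)$ meets $U_M$, we may take $g\in U_M$, and the integral over the coset is
$$\Phi(g)\int_{\gn\cap M_{<r}}\psi(-\tr\alpha u)\,du.$$
This vanishes unless $\alpha\in\gn^\perp+M_{\leq1/r}$, that is, unless $Y$ meets $\gn^\perp$. But the elements of $\gn^\perp$ preserve the line $\ker\gn$, and so have eigenvalues in $F$.

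On the other side, $\pi'$ is trivial on the normal subgroup $1+B_{<r^2}$. So $\theta|_{U_B}=\sum_i\psi_{\beta_i}$, where we may take $\beta_1=\alpha$. By Fourier inversion, $\theta\mathbf{1}_{U_B}=\hat\Psi$ for the class function
$$\Psi(y)=\vol(B_{<r})\,\psi(-\tr y)\,\nu(y),\qquad\nu(y)=\#\{i:|y-\beta_i|\leq1/r\}.$$
If $x\in U_M\cap\Mell$, then $|x'-1|^2=|\det(x-1)|<r^2$, so $x'\in U_B$. Hence, by Prop.~\ref{parseval},
$$[\Phi,\theta]=[\Phi,\hat\Psi]=-[\hat\Phi,\Psi]=-\vol(M_{<r})\vol(B_{<r})\int_Y\nu(y')\,dy.$$
The last integrand is locally constant, nonnegative, and positive at $\alpha$. So $[\Phi,\theta]\neq0$, and Lemma~\ref{oneform} provides $\pi$. The image of $\check\Phi$ in $\pi$ is a nonzero vector on which $U_M$ acts by $\psi_\alpha$.
\end{proof}

\subsection{The case of level zero}

\begin{prop}\label{levelzero}
If $\pi'$ has level zero, it meets a cuspidal representation of $G$ of level zero.
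\end{prop}

\begin{proof}
On $\OO_B^\times$ the character $\theta$ comes from a function on $k_2^\times$, and $\theta(z^q)=\theta(z)$ because $\theta$ is a class function. We also write $P=(\tr,\N)$ on $k_2$ and on $M_2(k)$; this is compatible with reduction. The normal subgroup $\ker\N$ of $B^\times$ fixes no nonzero vector of $\pi'$, since $\dim\pi'>1$. Therefore $\sum_{\N z=d}\theta(z)=0$ for each $d\in k^\times$.

Define a class function on $\GL_2(k)$ by
$$\phi(g)=\sum_{z\in k_2^\times,\ P(z)=P(g)}\overline{\theta(z)}\quad(g\notin k^\times),\qquad\phi(a)=(1-q)\overline{\theta(a)}\quad(a\in k^\times).$$
We claim that $\sum_{u\in k}\phi\left(g\left(\begin{smallmatrix}1&u\\0&1\end{smallmatrix}\right)\right)=0$ for all $g$. If $g$ is not upper triangular, the trace runs once through $k$, and the sum is $\sum_{\N z=\det g}\overline{\theta(z)}=0$. If $g$ is upper triangular with distinct diagonal entries, every term is zero. If both diagonal entries equal $a$, the sum is $(q-1)\overline{\theta(a)}+(1-q)\overline{\theta(a)}=0$.

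Inflate $\phi$ to $\GL_2(\OO)$ and extend it by zero to a function $\Phi$ on $G$. All nilpotent lines are conjugate under $\GL_2(\OO)$, so $\Phi$ is a cusp form. Define $h$ on $k^2$ by $h(P(z))=\theta(z)$ for $z\in k_2^\times$, and by $0$ elsewhere. By (S), $[\Phi,\theta]$ is a positive multiple of
$$\sum_{g\in\GL_2(k)}\phi(g)h(P(g))=(q^2-q)\sum_{z\in k_2^\times}|\theta(z)|^2>0.$$
Here we used that an irreducible quadratic is the characteristic polynomial of $q^2-q$ matrices, and a square is that of $q^2$ matrices, one of them scalar. Now apply Lemma~\ref{oneform}. The image of $\check\Phi$ is fixed by $1+\gp M_2(\OO)$.
\end{proof}

\subsection{Conclusion of the proof}

\begin{Theorem}\label{main}
Every irreducible smooth representation $\pi'$ of $B^\times$ of dimension $>1$ corresponds to exactly one irreducible supercuspidal representation $\pi$ of $\GL_2(F)$, and every such $\pi$ corresponds to exactly one $\pi'$. Thus $\pi$ and $\pi'$ have the same central character, and
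$$\eps(\chi\pi,s,\psi)=-\eps(\chi\pi',s,\psi)$$
for all characters $\chi$ of $F^\times$. The bijection commutes with twisting, and $\ell(\pi)=\ell(\pi')$.
\end{Theorem}

\begin{proof}
By definition, correspondence is preserved by twisting. Uniqueness is Cor.~\ref{unique}. Every $\pi$ corresponds to some $\pi'$ by Props.~\ref{GtoB} and~\ref{meet}.

Given $\pi'$ of level $\ell$, write $\pi'=\chi\pi_0'$ with $\pi_0'$ of least level among the twists. By Lemma~\ref{stratum} and Prop.~\ref{BtoG}, or else by Prop.~\ref{levelzero}, $\pi_0'$ meets a cuspidal $\pi_0$ with $\ell(\pi_0)\leq\ell(\pi_0')\leq\ell$. By Prop.~\ref{meet}, $\pi=\chi\pi_0$ corresponds to $\pi'$.

It remains to compare levels. Both $\pi'$ and $\pi_0'$ are trivial on $1+B_{<q^{-\ell}}$. The norm maps this group onto $1+F_{<q^{-\ell}}$, as one sees in an unramified quadratic subfield. So $\chi$ is trivial on $1+F_{<q^{-\ell}}$, and $\chi\circ\det$ is trivial on every $1+M_{<q^{-\ell}}$. Hence $\ell(\pi)\leq\ell$. By Lemma~\ref{conductor}, $2\ell(\pi)\geq m(\pi)=m(\pi')=2\ell$.
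\end{proof}

\section{Complement: Types and linking orders}\label{linking}

The proof of Theorem~\ref{main} is complete. Weinstein's construction also detects corresponding pairs by restriction to the unit group of an order in $M\times B$, suitably enlarged. We now derive such a criterion from the theorem.

\subsection{The correspondence on types}

Let $\alpha$, $E$, $r$ and $U_A$ be as in Section~\ref{positive}. Put $V_A=1+A_{\leq r}$ and $J_A=E^\times V_A$. The very regular elements of $E$ are the $b(\alpha+c)$ with $b\in F^\times$, $c\in F$ and $|c|\leq|\alpha|$. They form the complement of the proper subgroup $F^\times(1+E_{<1})$, so they generate $E^\times$.

We quote the following from~\cite[\S\S15, 19, 22, 54]{BH}; it concerns each group separately. The irreducible representations of $J_A$ containing $\psi_\alpha$ are indexed by the characters $\xi$ of $E^\times$ which agree with $\psi_\alpha$ on $1+E_{<r}$. Call them $\Lambda_A(\alpha,\xi)$. Each one induces compactly to an irreducible cuspidal representation $\pi_A(\alpha,\xi)$ of $A^\times$, with central character $\xi|_{F^\times}$. If $J_A=E^\times U_A$, then $\Lambda_A(\alpha,\xi)$ is the character $\xi\psi_\alpha$. Otherwise it has dimension $q$, and its trace at a very regular $e\in E$ is $-\xi(e)$.

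If $E/F$ is ramified, then $V_A=U_A$ for both algebras. If $E/F$ is unramified, the $q$-dimensional case occurs for exactly one of them. Let $\sigma(e)=(-1)^{v(\N e)}$; this character of $E^\times$ is trivial when $E/F$ is unramified. The next statement is the explicit correspondence of~\cite[\S56]{BH}.

\begin{prop}\label{types}
The representations $\pi_M(\alpha,\xi)$ and $\pi_B(\alpha,\sigma\xi)$ correspond.
\end{prop}

\begin{proof}
By Props.~\ref{BtoG} and~\ref{meet}, $\pi_B(\alpha,\sigma\xi)$ corresponds to some $\pi_M(\alpha,\xi_1)$. The character $\xi_1/\xi$ is trivial on $F^\times$, hence unitary. It suffices to show that it is a positive real number at each very regular $e$.

Suppose that $E/F$ is ramified, and let $\Lambda$ be either of the two inducing characters. Integrate Eq.~\ref{FE} against $\psi_\alpha^{-1}\mathbf{1}_{U_A}$, taking $f=\Lambda\mathbf{1}_{J_A}$ and $j=-m(\pi)$. The Fourier transform of this test function is a positive multiple of $\psi(\tr y)$ on $\alpha U_A$ and vanishes elsewhere, and $\psi(\tr y)\Lambda(y)^{-1}$ is constant on $\alpha U_A$. So $\eps(\Ind\Lambda)$ is a positive multiple of $\psi(\tr\alpha)\Lambda(\alpha)^{-1}$. As $\sigma(\alpha)=-1$, Eq.~\ref{agreement} gives $(\xi_1/\xi)(\alpha)>0$. Twisting by $\chi_c$ replaces $\alpha$ by $\alpha+c$ and leaves $\xi_1/\xi$ unchanged, which settles this case.

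Suppose that $E/F$ is unramified, and put $T=e(1+E_{\leq r})$. For $t\in T$, the map $x\mapsto t^{-1}xt-x$ acts on the orthogonal complement of $E$ in $A$ by the unit $\bar t/t-1$. By Hensel's lemma, conjugation is therefore a bijection $V_A/(E\cap V_A)\times T\to eV_A$ with constant Jacobian. Define $h$ by $h(P(t))=\xi(t)^{-1}$ for $t\in T$, and by $0$ off the compact open set $P(T)$. On $J_A$, the function $h\circ P$ is supported in $eV_A\cup\bar eV_A$. Hence, for either inducing representation $\Lambda$, the integral of $(h\circ P)\tr\Lambda$ over $J_A$ is a positive multiple of
$$\int_T\xi(t)^{-1}\bigl(\tr\Lambda(t)+\tr\Lambda(\bar t)\bigr)\,dt.$$
The term in $\bar t$ contributes zero, since $\psi_\alpha\neq\psi_{\bar\alpha}$ on $1+E_{<r}$. Now $\tr\Lambda$, extended by zero, is a coefficient of $\Ind\Lambda$. By Lemma~\ref{push}, after the substitution $x\mapsto x^{-1}$, the integrals for $M$ and $B$ are negative multiples of each other. Exactly one of the two traces carries a minus sign, so $\int_T\xi_1/\xi>0$. Thus $(\xi_1/\xi)(e)>0$.
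\end{proof}

\subsection{Linking orders}

Let $\Delta\colon E\to M\times B$ be the diagonal embedding, and put
$$\mathcal{I}=\{(x,y)\in M_{\leq r}\times B_{\leq r}\mid\psi(\tr\gamma x)=\psi(\tr\gamma y)\text{ for all }\gamma\in E_{<|\alpha|}\}.$$
This is an $\OO_E$-bimodule, and it contains $M_{\leq r^2}\times B_{\leq r^2}$, hence also $\mathcal{I}^2$. So $\LL=\Delta(\OO_E)+\mathcal{I}$ is an order, normalized by $\Delta(E^\times)$. Let
$$\KK=(F^\times\times F^\times)\Delta(E^\times)\LL^\times,\qquad\rho=\bigl(\Lambda_M(\alpha,\xi)\otimes\Lambda_B(\alpha,\sigma\xi)^\vee\bigr)\big|_{\KK}.$$

In level zero we take $\LL=M_2(\OO)\times\OO_B$ and $\KK=(F^\times\times F^\times)\LL^\times$. For a character $\xi\neq\xi^q$ of $k_2^\times$, let $\eta_\xi$ be the associated cuspidal representation of $\GL_2(k)$. Let $\rho$ be $\eta_\xi\otimes\xi^{-1}$, inflated to $\LL^\times$ and extended to $\KK$ by a character $\omega\otimes\omega^{-1}$ of the center.

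Finally, we allow all of these $\rho$ to be twisted by the characters $(g,x)\mapsto\chi(\det g/\N x)$.

\begin{Theorem}
An irreducible representation $\pi\otimes\check\pi'$ of $G\times B^\times$ contains one of the representations $\rho$ if and only if $\pi$ and $\pi'$ are cuspidal and correspond.
\end{Theorem}

\begin{proof}
We first show that $\Ind_{\KK}^{G\times B^\times}\rho$ is a direct sum of representations $\pi\otimes\check\pi'$ with $\pi$ and $\pi'$ corresponding. We may ignore the twist by $\chi$.

In positive level, let $\gamma\in E_{<|\alpha|}$. Then $\psi_\gamma$ is a character of $V_A$ fixed by $E^\times$. Each character $\delta$ of $E^\times$ which agrees with it on $1+E_{\leq r}$ gives characters $\tau_A=\delta\psi_\gamma$ of $J_A$. Consider the group of all the characters $\tau_M\otimes\tau_B^{-1}$ of $J_M\times J_B$. Those with $\gamma=0$ are all the characters of the abelian quotient by $\Delta(E^\times)(V_M\times V_B)$. On $V_M\times V_B$, the common kernel of the whole group is $1+\mathcal{I}$, by definition of $\mathcal{I}$. So this group is the dual of $(J_M\times J_B)/\Delta(E^\times)\LL^\times$, and its members with $\delta|_{F^\times}=1$ form the dual of the finite abelian group $(J_M\times J_B)/\KK$. Summing over these members, we find
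$$\Ind_{\KK}^{G\times B^\times}\rho=\bigoplus\pi_M(\alpha+\gamma,\delta\xi)\otimes\pi_B(\alpha+\gamma,\sigma\delta\xi)^\vee.$$
Each summand is a corresponding pair, by Prop.~\ref{types}.

In level zero, $\Ind\rho=\pi\otimes\check\pi'$ is irreducible~\cite[\S\S11, 54]{BH}, and $\pi'$ has character $\xi+\xi^q$ on $\OO_B^\times$. By the character table~\cite[\S6]{BH}, the function $\check\phi$ in Prop.~\ref{levelzero} is then $-2\tr\eta_\xi$. So the representation which $\pi'$ meets contains $\eta_\xi$ and has central character $\omega$. It is therefore $\pi$.

Frobenius reciprocity now gives ``only if''. Conversely, every cuspidal $\pi'$ has a twist which is either of level zero or, by Lemma~\ref{stratum}, of the form $\pi_B(\alpha,\sigma\xi)$. We have identified the corresponding $\pi$ in both cases, and $\pi\otimes\check\pi'$ contains a $\rho$ by construction.
\end{proof}

\begin{rmk}
If $E/F$ is at most tamely ramified, each ball in $A$ is the direct sum of its intersections with $E$ and with the orthogonal complement of $E$. In that case $\LL$ is the linking order of~\cite[\S4.3]{We}. For wildly ramified $E$ this decomposition fails, and our order, defined by duality, need not be the one written there.
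\end{rmk}

\end{document}
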